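\documentclass[12pt,tightenlines,eqsecnum,floats,aps,amsmath,amssymb,nofootinbib,prd]{revtex4}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\Eav}{\mathcal{E}_{\mathrm{av}}}
\newcommand{\Emax}{\mathcal{E}_{\mathrm{max}}}

\begin{document}

\title{Quantum Einstein-Rosen waves: Optimal semiclassical states and their lifetime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how accurately, and for how long, a quantum Einstein-Rosen wave can follow a classical one under the physical Hamiltonian. The coherent states of the auxiliary free theory are known to fail at long times, and the existence of better states was left open. For arbitrary smooth, rapidly decaying Cauchy data we minimize, over the whole Fock space, the mean square deviation from the classical solution during an interval $[-t,t]$. The minimum vanishes in the limit $\hbar\to0$ if and only if $\hbar t\to0$, whereas coherent states need $\hbar t^2\to0$. For small $\hbar t$ we obtain its leading term in closed form and give explicit states that attain it. Their $n$-point functions and their asymptotic metric converge to the classical ones. For finite $\hbar t$ we show that the least time-averaged deviation is given by a variational problem for a free particle on a line. For large $\hbar t$ we prove that no state does appreciably better than the vacuum.
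\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Einstein-Rosen (ER) waves \cite{ER} are among the few reductions of general relativity that keep local degrees of freedom and can still be quantized exactly \cite{Kuchar,AP}. They are therefore a good place to ask in what sense a quantum theory of gravity contains its classical solutions. In this paper we answer the dynamical side of that question. We find the smallest error with which any quantum state can reproduce a given classical wave during a given time interval.

The difficulty comes from the Hamiltonian, which is a bounded, non-linear function of a free one \cite{AV}. Classically this only rescales time by a factor that depends on the energy. A quantum state, however, superposes several energies, and each of them advances at its own pace. The consequences for the field operators and for the uncertainty in time were examined in \cite{BMV1,BMV2}.

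The study of semiclassical ER waves began with the observation by Ashtekar \cite{Ashtekar} that coherent states of the free field can display very large metric fluctuations (see also \cite{AM,ABC}). Gambini and Pullin \cite{GP} then found states with smaller metric fluctuations and larger field fluctuations. They worked perturbatively, with a single mode, and considered the free evolution. The physical evolution was taken up by Barbero, Garay and Villase\~nor. They found an obstruction to exactly coherent families in a one-mode model \cite{BGV1}. They also proved that, in the field theory, a highly occupied coherent state ends up almost orthogonal to the coherent state labeled by the classical solution \cite{BGV2}. That paper stresses that its results do not exclude other semiclassical states, and poses the problem of finding such states for arbitrary Cauchy data.

We solve this problem and show that the solution cannot be improved. There are three regimes, distinguished by the value of $\hbar t$. If $\hbar t$ is small, a coherent state multiplied by a suitable Gaussian function of the free Hamiltonian follows the classical wave throughout $[-t,t]$. Its mean square error is of order $\hbar t$, and no state has a smaller leading term. If $\hbar t$ has a finite, non-zero limit, the least time-averaged error has a positive limit, for which we give a variational formula. If $\hbar t$ is large, the least error approaches that of the vacuum. This last estimate holds at fixed $\hbar$ and extends the negative conclusion of \cite{BGV2} from coherent states to all states.

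Several of the underlying ideas are known in other settings. The propagation of coherent states over fixed time intervals goes back to Hepp \cite{Hepp}; see \cite{AMZ} for recent results in field theory. Their breakdown at $t\sim\hbar^{-1/2}$ is the familiar Ehrenfest time of integrable systems \cite{ASF,ZW}, and longer time scales have been analyzed for wave packets on a torus \cite{Trushechkin}. An optimal variance proportional to $\hbar t$ is the Salecker-Wigner bound for a free particle \cite{SW}. States with a reduced number uncertainty are well known in Kerr media \cite{KY}, and they slow down the phase diffusion of condensates \cite{Jo}. To lowest order, the states of \cite{GP} multiply the coherent amplitudes by a quadratic polynomial in the occupation number, so they are the closest antecedent of ours. Finally, for finite $\hbar t$ we adapt the method of Lieb and Thomas for the strongly coupled polaron \cite{LT} (see also \cite{CFO}). What is new here, to our knowledge, is the optimization over all the states of the field theory, with matching upper and lower bounds.

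Sections \ref{classical} and \ref{fock} recall the classical and quantum models and define the error to be minimized. The main results are stated and discussed in section \ref{states}. Section \ref{npoint} applies them to the $n$-point functions and the metric, and section \ref{conclusions} contains the conclusions. The estimates behind the main results are proved in the appendix.

\section{Reduced phase space and classical dynamics}\label{classical}

We use the formulation of \cite{AP,BGV2}. The speed of light and $8G_3$ are set equal to one, where $G_3$ is the Newton constant per unit length along the axis. We keep $\hbar$, which then plays the role of the Planck length.

An ER wave is described by an axially symmetric scalar field in $2+1$ dimensions. The initial values of the field and its momentum combine into one complex function
$$
C(r)=\frac{1}{\sqrt2}\int_0^\infty c(w)J_0(wr)\,\dd w\,.
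$$
We identify $C$ with the vector $c$ in the one-particle Hilbert space $\mathcal H=L^2((0,\infty),\dd w)$. All integrals in $w$ run over $(0,\infty)$. The free Hamiltonian is $h_0=\int w|c|^2\dd w$, and the physical one is $E(h_0)$, with
$$
E(x)=2-2e^{-x/2}\,.
$$
The radial component of the $2+1$ dimensional metric tends to $e^{h_0}$ at infinity.

Throughout the paper we fix \textit{regular} data $C$. By this we mean that $c\neq0$, that $c$ is bounded, and that $\int(1+w^6)|c|^2\dd w<\infty$. All non-zero smooth Cauchy data of rapid decay are regular, so the whole phase space of \cite{BGV2} is covered, apart from the trivial solution. We write
$$
h:=\int w|c|^2\dd w\,,\qquad \nu:=E'(h)=e^{-h/2}\,,\qquad \sigma^2:=\int w^2|c|^2\dd w\,.
$$
The free evolution $C^0_x$ of the data during a time $x$ has coefficients $e^{-ixw}c(w)$. The physical solution at the asymptotic time $s$ is $C_s=C^0_{\nu s}$, with coefficients $c_s(w)=e^{-i\nu sw}c(w)$.

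\section{Fock quantization and deviation from a classical solution}\label{fock}

The quantum states are unit vectors in the symmetric Fock space $\mathcal F_s(\mathcal H)$. Let $N$ be the number operator and $H_0$ the second quantization of multiplication by $w$. The physical evolution is
$$
U(s)=\exp\big(-isE(\hbar H_0)/\hbar\big)\,,
$$
and it commutes with $N$. For $\Psi$ in the domain of $N^{1/2}$, and almost every $w$, we define
$$
(A(w)\Psi)_n(w_1,\dots,w_n):=\sqrt{\hbar(n+1)}\,\Psi_{n+1}(w,w_1,\dots,w_n)\,.
$$
Writing $\langle\mathcal O\rangle_\Psi=\langle\Psi|\mathcal O\Psi\rangle$, we have
\begin{equation}
\int\|A(w)\Psi\|^2\dd w=\hbar\langle N\rangle_\Psi\,,\qquad A(w)F(H_0)=F(H_0+w)A(w)\label{pull}
\end{equation}
for every bounded Borel function $F$. The smeared operators $A(f)=\int\overline{f(w)}A(w)\dd w$ satisfy $[A(f),A(f')^*]=\hbar\langle f,f'\rangle$. The field and its momentum are contained in $\Upsilon(f)=A(f)+A(f)^*$, whose classical value at time $s$ is $\upsilon(s,f)=2\,\mathrm{Re}\langle f,C_s\rangle$. The coherent state $\Phi_C$ is the unit vector with $A(w)\Phi_C=c(w)\Phi_C$.

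We measure the deviation of a state from the classical solution by
\begin{equation}
d_\Psi(s):=\int\big\|\big(A(w)-c_s(w)\big)U(s)\Psi\big\|^2\dd w\,,\label{defd}
\end{equation}
with $d_\Psi=\infty$ outside the domain of $N^{1/2}$. This is $\hbar$ times the mean number of quanta on top of the classical wave, a standard quantity in mean field theory \cite{RS}. Equivalently, $4d_\Psi(s)$ is the sum of the mean square errors of $\Upsilon(f_j)$ and $\Upsilon(if_j)$ over an orthonormal basis $\{f_j\}$, with the zero point term $2\hbar$ removed from each mode. It controls every smeared field, because the commutation relations give
\begin{equation}
\big\|\big(\Upsilon(f)-\upsilon(s,f)\big)U(s)\Psi\big\|\le\|f\|\Big(\sqrt{d_\Psi(s)}+\sqrt{d_\Psi(s)+\hbar}\Big)\,.\label{fields}
\end{equation}
The quantities that we want to compute are
$$
\Eav(t):=\inf_\Psi\frac1{2t}\int_{-t}^td_\Psi(s)\,\dd s\,,\qquad \Emax(t):=\inf_\Psi\,\sup_{|s|\le t}d_\Psi(s)\,,
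$$
where $\Psi$ ranges over all unit vectors. The vacuum has $d_\Psi(s)=\|C\|^2$ at all times, so
$$
0\le\Eav(t)\le\Emax(t)\le\|C\|^2\,.
$$
Our lower bounds are linear in the state, so they also hold for density matrices.

It is convenient to center the free Hamiltonian by setting $P:=H_0-h/\hbar$. From (\ref{pull}) we obtain $e^{i\nu sw}U(s)^*A(w)U(s)=e^{isy(P,w)}A(w)$, where
\begin{equation}
y(p,w):=\frac\nu\hbar\Big(\phi(\hbar p+\hbar w)-\phi(\hbar p)\Big)\,,\qquad\phi(u):=u+2e^{-u/2}-2\,.\label{defy}
\end{equation}
An equivalent formula appears in \cite{BMV1,BGV2}. Hence
\begin{equation}
d_\Psi(s)=\int\big\|\big(A(w)-c(w)e^{-isy(P,w)}\big)\Psi\big\|^2\dd w\,.\label{exact}
\end{equation}
The difference between the classical and quantum rates of time is the operator
$$
Y:=\nu-e^{-\hbar H_0/2}=\nu\big(1-e^{-\hbar P/2}\big)\,.
$$
Since $H_0\ge0$, Taylor's theorem gives
\begin{equation}
|Y|\le\tfrac12\hbar|P|\,,\qquad\big|Y-\tfrac12\nu\hbar P\big|\le\tfrac18\hbar^2P^2\,,\qquad|y(P,w)-Yw|\le\tfrac14\hbar w^2\,.\label{Y}
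\end{equation}
Let $\tilde d_\Psi(s)$ denote (\ref{exact}) with $y(P,w)$ replaced by $Yw$. The last inequality implies, for every $\Psi$ in the domain of $N^{1/2}$,
\begin{equation}
\Big|\sqrt{d_\Psi(s)}-\sqrt{\tilde d_\Psi(s)}\Big|\le\tfrac14\hbar|s|\,\|w^2c\|\,.\label{dtilde}
\end{equation}

Finally, let $\mu$ be a symmetric probability measure on $[-1,1]$, with variance $v$ and characteristic function $m$. We need two cases:
\begin{itemize}
\item the uniform measure, for which $v=1/3$ and $m(u)=\sinc u:=\sin u/u$;
\item the measure with equal weights at $\pm1$, for which $v=1$ and $m(u)=\cos u$.
\end{itemize}
Averaging (\ref{exact}) and completing the square, with $y=y(P,w)$, we find
\begin{equation}
\int d_\Psi(st)\,\dd\mu(s)=\int\big\|\big(A(w)-c(w)m(ty)\big)\Psi\big\|^2\dd w+\int|c(w)|^2\big\langle1-m(ty)^2\big\rangle_\Psi\,\dd w\,.\label{square}
\end{equation}
The same identity holds for $\tilde d_\Psi$ with $y=Yw$.

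\section{Semiclassical states}\label{states}

Let us first see how long coherent states last. In the state $\Phi_C$ the operator $P$ has mean zero, variance $\sigma^2/\hbar$, and characteristic function
\begin{equation}
\chi(x):=\langle e^{ixP}\rangle_{\Phi_C}=\exp\Big(\frac1\hbar\int|c(w)|^2\big(e^{ixw}-1-ixw\big)\dd w\Big)\,.\label{chi}
\end{equation}
Thus $\sqrt\hbar P$ converges in distribution to a centered Gaussian of variance $\sigma^2$. From $\tilde d_{\Phi_C}(s)=\int|c|^2\langle|1-e^{-isYw}|^2\rangle_{\Phi_C}\dd w$ and (\ref{Y}) we get $\tilde d_{\Phi_C}(s)\le\hbar\sigma^4s^2/4$. Using also (\ref{dtilde}), we get for fixed $\vartheta$
$$
\lim_{\hbar\to0}d_{\Phi_C}(\vartheta/\sqrt\hbar)=2\int|c(w)|^2\Big(1-e^{-\nu^2\sigma^2\vartheta^2w^2/8}\Big)\dd w\,.
$$
So $\Phi_C$ follows the classical wave throughout $[-t,t]$, as $\hbar\to0$, exactly when $\hbar t^2\to0$.

The cause of the failure is the spread of $Y$. This suggests narrowing the energy distribution, and we do so with the \textit{filtered states}
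\begin{equation}
\Psi_{C,\zeta}:=\frac{g(P)\Phi_C}{\|g(P)\Phi_C\|}\,,\qquad g(p)=\exp\Big(-\frac{\hbar\zeta p^2}{2\sigma^2}\Big)\,,\qquad\zeta>0\,.\label{filtered}
\end{equation}
The filter acts on the total energy, so it correlates all the modes of the field.

\subsection{Asymptotic behavior for small $\hbar t$}

Fix any $t_0>0$ and define
\begin{equation}
\zeta_v(t):=\frac12\Big(\sqrt{1+v\,\nu^2\sigma^4t^2}-1\Big)\,.\label{zeta}
\end{equation}

\begin{thm}\label{short}
For $t\ge t_0$ and sufficiently small $\hbar t$,
$$
\Emax(t)=\hbar\zeta_1(t)+O\big((\hbar t)^{3/2}\big)\,,\qquad\Eav(t)=\hbar\zeta_{1/3}(t)+O\big((\hbar t)^{3/2}\big)\,,
$$
with constants that depend only on $C$ and $t_0$. These values are attained, within the same error, by the states (\ref{filtered}) with $\zeta=\zeta_1(t)$ and $\zeta=\zeta_{1/3}(t)$ respectively.
\end{thm}

The upper bounds are proposition \ref{upper} and the lower bounds are proposition \ref{lower}. The leading terms are of order $\hbar t$, so the relative error is $O(\sqrt{\hbar t})$. When $t$ is large and $\hbar t$ is small the first formula becomes
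$$
\Emax(t)\sim\tfrac12\,\hbar t\,e^{-h/2}\int w^2|c(w)|^2\dd w\,.
$$
The lower bound on $\Emax$ uses only the instants $\pm t$. Therefore nothing is gained by allowing the state to stray from the classical solution in between.

\subsection{Asymptotic behavior for finite $\hbar t$}

When $\hbar t$ tends to a finite value $\tau>0$, the answer involves a free quantum particle on a line. Given a unit vector $u\in L^2(\mathbb R)$, let $u_s$ solve
$$
i\partial_su_s=\frac\nu4\,\partial_x^2u_s\,,\qquad u_0=u\,,
$$
and let $\varrho_u(x):=\frac1{2\tau}\int_{-\tau}^\tau|u_s(x)|^2\dd s$ be its time-averaged probability density. Define
\begin{equation}
e(\tau):=\inf_{\|u\|=1}\ \frac12\iint\varrho_u(x)\varrho_u(x')\,\|C^0_x-C^0_{x'}\|^2\,\dd x\,\dd x'\,.\label{pekar}
\end{equation}

\begin{thm}\label{critical}
If $\hbar\to0$ and $\hbar t\to\tau\in(0,\infty)$, then $\Eav(t)\to e(\tau)$. Moreover, $0<e(\tau)<\|C\|^2$.
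\end{thm}

This is proposition \ref{crit}. The coordinate $x$ can be read as a displacement of the wave along its own free orbit, conjugate to $P$. The curvature $E''(h)=-\nu/2$ of the Hamiltonian acts as an inverse mass for this coordinate. The double integral is the variance of the classical field when the displacement has the distribution $\varrho_u$. As a function of $u$ it is of the same type as the Pekar functional of polaron theory.

\subsection{Asymptotic behavior for large $\hbar t$}

The last regime is covered by an inequality that involves no limit.

\begin{thm}\label{long}
For all $\hbar>0$ and $t>0$, and every state $\Psi$,
$$
\frac1{2t}\int_{-t}^td_\Psi(s)\,\dd s\ \ge\ \|C\|^2-\|c\|_\infty^2\,\Lambda\,,\qquad\Lambda:=\frac8{\sqrt{\nu\hbar t}}+\frac{16}{\nu t}\,.
$$
\end{thm}

To obtain it, drop the first term of (\ref{square}) and use the bound $\int\sinc^2(ty(p,w))\dd w\le\Lambda$ of proposition \ref{sublevel}. In particular, at fixed $\hbar$ both $\Eav(t)$ and $\Emax(t)$ tend to the vacuum value $\|C\|^2$ as $t\to\infty$.

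The failure is already visible in expectation values. Let $f\in\mathcal H$ be bounded and put $f_s=e^{-i\nu sw}f$, so that the classical value of $A(f_s)$ at time $s$ is the constant $\langle f,C\rangle$. The same proposition and the Cauchy-Schwarz inequality give
$$
\Big|\frac1{2t}\int_{-t}^t\langle A(f_s)\rangle_{U(s)\Psi}\,\dd s\Big|=\Big|\int\overline{f}\,\big\langle\sinc(ty)\Psi\,\big|\,A(w)\Psi\big\rangle\dd w\Big|\le\|f\|_\infty\sqrt{\Lambda\,\hbar\langle N\rangle_\Psi}\,.
$$

Taken together, the three theorems settle the existence problem.

\begin{cor}\label{iff}
Let $t$ be any positive function of $\hbar$. States $\Psi_\hbar$ such that $\sup_{|s|\le t}d_{\Psi_\hbar}(s)\to0$ as $\hbar\to0$ exist if and only if $\hbar t\to0$. The same is true if the supremum is replaced by the time average.
\end{cor}

Indeed, if $\hbar t\to0$ we apply theorem \ref{short} to $\max(t,t_0)$. Otherwise $\hbar t$ has a limit in $(0,\infty]$ along some sequence, and theorem \ref{critical} or \ref{long} applies. The three regimes also join each other, because the theorems imply
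$$
e(\tau)=\frac{\nu\sigma^2}{2\sqrt3}\,\tau+O(\tau^{3/2})\quad(\tau\to0)\,,\qquad\|C\|^2-e(\tau)\le\frac{8\|c\|_\infty^2}{\sqrt{\nu\tau}}\,.
$$

\section{$n$-point functions and metric fluctuations}\label{npoint}

In this section $\Psi=\Psi_{C,\zeta_1(t)}$, under the hypotheses of theorem \ref{short}. Consider the Heisenberg operators $\Upsilon_j=U(s_j)^*\Upsilon(f_j)U(s_j)$, with $\|f_j\|\le1$ and $|s_j|\le t$, and their classical values $\upsilon_j=\upsilon(s_j,f_j)$. We claim that, for each $n$,
\begin{equation}
\langle\Upsilon_1\cdots\Upsilon_n\rangle_\Psi=\upsilon_1\cdots\upsilon_n+O\big(\sqrt{\hbar t}\big)\label{npt}
\end{equation}
uniformly in the $f_j$ and $s_j$. To see this, note first that (\ref{pull}) and the estimate (\ref{shift}) of the appendix bound the factorial moments of $N$:
$$
\hbar^k\big\langle N(N-1)\cdots(N-k+1)\big\rangle_\Psi=\int\frac{\|g(P+w_1+\dots+w_k)\Phi_C\|^2}{\|g(P)\Phi_C\|^2}\prod_{j=1}^k|c(w_j)|^2\dd w_j=O(1)\,.
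$$
All the moments of $\hbar N$ are therefore bounded. Each $\Upsilon_j$ changes $N$ by one unit and is bounded by $2\sqrt{\hbar(N+1)}$, so $\|\Upsilon_{n-1}\cdots\Upsilon_1\Psi\|=O(1)$. Now
$$
\langle\Upsilon_1\cdots\Upsilon_n\rangle_\Psi-\upsilon_n\langle\Upsilon_1\cdots\Upsilon_{n-1}\rangle_\Psi=\big\langle\Upsilon_{n-1}\cdots\Upsilon_1\Psi\,\big|\,(\Upsilon_n-\upsilon_n)\Psi\big\rangle\,.
$$
The right hand side is $O(\sqrt{\hbar t})$ by (\ref{fields}) and theorem \ref{short}, and (\ref{npt}) follows by induction.

The asymptotic metric component is represented by the conserved operator $e^{\hbar H_0}=e^he^{\hbar P}$. Put $\gamma=\hbar\zeta_1/\sigma^2$, which is of order $\hbar t$. Since $\hbar|p|\le\gamma p^2/4+\hbar^2/\gamma$, we have
$$
|e^{\hbar p}-1|\,g(p)\le\hbar\,e^{\hbar^2/\gamma}\,|p|\,e^{-\gamma p^2/4}\,.
$$
Another use of (\ref{shift}) gives
$$
\big\|\big(e^{\hbar H_0}-e^h\big)\Psi\big\|=O\big(\sqrt{\hbar/t}\big)\,.
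$$
This should be compared with the coherent state value \cite{Ashtekar}
$$
\langle e^{\hbar H_0}\rangle_{\Phi_C}=\exp\Big(\frac1\hbar\int|c(w)|^2\big(e^{\hbar w}-1\big)\dd w\Big)\,,
$$
which is infinite for every $\hbar$ if $c$ decays more slowly than any exponential. The filter removes this effect of the high frequency tail. There is no conflict with the trade-off found in \cite{GP}: we keep the classical data fixed as $\hbar\to0$, so their typical frequencies lie far below the Planck scale.

\section{Conclusions}\label{conclusions}

Every regular classical ER wave has semiclassical states for the physical dynamics, and the explicit family (\ref{filtered}) is optimal to leading order. These states work as long as $\hbar t$ is small, and no state works beyond that point. This answers both questions left open in \cite{BGV2}: how to construct such states, and whether there is an obstruction that applies to all of them.

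The result can be restated at a fixed Planck length $\ell$. The dilated data $Lc(Lw)$ describe a wave with the same deficit angle and a size proportional to $L$. A dilation of $\mathcal H$ maps this problem onto ours, with $\hbar=\ell/L$ and with time measured in units of $L$. Coherent states therefore lose track of the wave at times of order $L\sqrt{L/\ell}$, whereas the best states last until times of order $L^2/\ell$. This second scale belongs to the quantum theory itself and does not depend on a choice of states.

Some points remain open. For finite $\hbar t$ we have found the limit of $\Eav$, but for $\Emax$ we only have the lower bound $e(\tau)$ and the upper bound $\|C\|^2$. We have not studied the minimizers of (\ref{pekar}). Finally, we have considered the scalar field and the metric at infinity, but not the metric operator at a finite distance from the axis.

\appendix

\section{Proofs of the asymptotic estimates}\label{appendix}

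The letter $K$ denotes constants that may change from line to line. They depend only on $C$, on $t_0$, and on any auxiliary function that has been fixed. We begin with a local limit theorem, proved by the usual Fourier method \cite{Feller}.

\begin{prop}\label{llt}
Let $C$ be regular and put $\rho(p)=(\hbar/2\pi\sigma^2)^{1/2}e^{-\hbar p^2/2\sigma^2}$. For small $\hbar$ and every bounded, integrable Borel function $F$,
$$
\Big|\langle F(P)\rangle_{\Phi_C}-\int_{\mathbb R}F\rho\,\dd p\Big|\le K\hbar\big(\|F\|_1+\|F\|_\infty\big)\,.
$$
\end{prop}

\begin{proof}
Let $k(x)=\int|c|^2e^{ixw}\dd w$ and $k_0=k(0)=\|C\|^2$. The sectors with zero or one particle have total probability $(1+k_0/\hbar)e^{-k_0/\hbar}$, so they contribute at most $K\hbar\|F\|_\infty$. By (\ref{chi}), the rest of the spectral measure of $P$ has the Fourier transform
$$
\chi_2(x)=e^{-(k_0+ixh)/\hbar}\Big(e^{k(x)/\hbar}-1-k(x)/\hbar\Big)\,.
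$$
We have $|k(x)-k_0-ixh+\sigma^2x^2/2|\le K|x|^3$. Hence there is an $x_0>0$ such that
$$
\big|\chi(x)-e^{-\sigma^2x^2/2\hbar}\big|\le K\hbar^{-1}|x|^3e^{-\sigma^2x^2/4\hbar}\qquad(|x|\le x_0)\,.
$$
The integral of the right hand side is $O(\hbar)$, and $\chi-\chi_2$ is uniformly exponentially small.

The measure $|c|^2\dd w$ is absolutely continuous, so $|k(x)|<k_0$ for $x\ne0$ and $k(x)\to0$ at infinity. Thus $|k|\le k_0-\delta$ for $|x|\ge x_0$ and some $\delta>0$. In that region $|\chi_2|\le|k|^2e^{-\delta/\hbar}/2\hbar^2$, and $k$ is square integrable because $|c|^2$ is. Altogether $\|\chi_2-e^{-\sigma^2x^2/2\hbar}\|_1=O(\hbar)$. By Fourier inversion, the measure with transform $\chi_2$ has a density that differs from $\rho$ by at most $K\hbar$ at every point.
\end{proof}

In the next two propositions $t\ge t_0$ and $\tau:=\hbar t$ is sufficiently small. We write $\zeta=\zeta_v(t)$, with $v=1$ or $v=1/3$. Notice that $\hbar\le\tau/t_0$, that $\zeta/t$ is bounded above and away from zero, and that
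\begin{equation}
\zeta(\zeta+1)=\tfrac14v\,\nu^2\sigma^4t^2\,.\label{quad}
\end{equation}

\begin{prop}\label{upper}
The state $\Psi=\Psi_{C,\zeta}$ satisfies, uniformly for $|s|\le t$,
$$
d_\Psi(s)=\hbar\,\frac{\zeta^2+\nu^2\sigma^4s^2/4}{1+2\zeta}+O(\tau^{3/2})\,.
$$
For $v=1$ the maximum of the first term on $[-t,t]$ is $\hbar\zeta$. For $v=1/3$ its average is $\hbar\zeta$.
\end{prop}

\begin{proof}
Put $\gamma=\hbar\zeta/\sigma^2$, so that $g(p)=e^{-\gamma p^2/2}$ and $\gamma/\tau$ is bounded above and away from zero. Write $\|F\|_\Phi:=\|F(P)\Phi_C\|$. Proposition \ref{llt} gives
\begin{equation}
\|g\|_\Phi^2=\frac{1+O(\sqrt\hbar)}{(1+2\zeta)^{1/2}}\,,\qquad\|pg\|_\Phi^2=\frac{\sigma^2}\hbar\,\frac{1+O(\sqrt\hbar)}{(1+2\zeta)^{3/2}}\,.\label{moments}
\end{equation}
In particular $\|g\|_\Phi^2$ is of order $\sqrt{\hbar/\gamma}$. As $\rho\le K\sqrt\hbar$, the same proposition shows that any fixed, bounded and square integrable function $\psi$ satisfies
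\begin{equation}
\sup_{u\in\mathbb R}\big\|\psi\big(\sqrt\gamma\,(\cdot+u)\big)\big\|_\Phi\le K\|g\|_\Phi\,.\label{shift}
\end{equation}

By (\ref{pull}) we have $A(w)g(P)\Phi_C=c(w)g(P+w)\Phi_C$. Regarding $Y$ as a function of $p$, this gives
$$
\tilde d_\Psi(s)=\|g\|_\Phi^{-2}\int|c(w)|^2\,\big\|g(\cdot+w)-e^{-isYw}g\big\|_\Phi^2\,\dd w\,.
$$
Taylor's formula with integral remainder and (\ref{shift}) yield
$$
\|g(\cdot+w)-g+\gamma w\,pg\|_\Phi\le\int_0^w(w-u)\|g''(\cdot+u)\|_\Phi\,\dd u\le K\gamma w^2\|g\|_\Phi\,.
$$
By (\ref{Y}) we have $|1-e^{-isYw}-i\nu\hbar spw/2|\le(s^2w^2+|s|w)\hbar^2p^2/8$ on the spectrum of $P$. By (\ref{shift}) we have $\|p^2g\|_\Phi\le K\gamma^{-1}\|g\|_\Phi$. Combining these bounds,
$$
\Big\|g(\cdot+w)-e^{-isYw}g-w\Big(-\gamma+\frac{i\nu\hbar s}2\Big)pg\Big\|_\Phi\le K\tau(w+w^2)\|g\|_\Phi\,.
$$
The triangle inequality and (\ref{dtilde}) now give
$$
\sqrt{d_\Psi(s)}=\sigma\Big(\gamma^2+\frac{\nu^2\hbar^2s^2}4\Big)^{1/2}\frac{\|pg\|_\Phi}{\|g\|_\Phi}+O(\tau)\,.
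$$
The first term is $O(\sqrt\tau)$. Squaring and inserting (\ref{moments}) we get the stated formula. The last two claims follow by replacing $s^2$ with $vt^2$ and using (\ref{quad}).
\end{proof}

\begin{prop}\label{lower}
Let $\mu$ be either of the two measures of section \ref{fock}, and let $v$ be its variance. Every state satisfies
$$
\int d_\Psi(st)\,\dd\mu(s)\ge\hbar\zeta-K\tau^{3/2}\,.
$$
\end{prop}

\begin{proof}
By (\ref{dtilde}) and the triangle inequality in $L^2(\mu)$, it is enough to prove this for $\tilde d_\Psi$. Put $\xi=tY$. According to (\ref{square}), the average of $\tilde d_\Psi$ is $T+W$, where
$$
T=\int\big\|\big(A(w)-c(w)m(\xi w)\big)\Psi\big\|^2\dd w\,,\quad W=\langle V(\xi)\rangle_\Psi\,,\quad V(z)=\int|c|^2\big(1-m(zw)^2\big)\dd w\,.
$$
We may assume that $T+W\le\hbar\zeta=O(\tau)$, as otherwise there is nothing to prove.

\medskip\noindent\textit{Consequences of this assumption.}
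The function $V$ is continuous, positive for $z\ne0$, and has a positive limit at infinity. It also satisfies $V(z)\ge v\sigma^2z^2-Kz^4$. Hence we can fix $a>0$ so large that
$$
G(z):=\frac z{\sqrt{1+az^2}}\qquad\text{satisfies}\qquad v\sigma^2G(z)^2\le V(z)\quad\text{for all }z\,.
$$
Then $v\sigma^2\|G(\xi)\Psi\|^2\le W=O(\tau)$. The function $|G(z)|$ is comparable to $\min(|z|,1)$, so $|1-m(zw)|\le K(1+w)|G(z)|$. It follows that
\begin{equation}
\int\|(A(w)-c(w))\Psi\|^2\dd w=O(\tau)\,.\label{apriori}
\end{equation}
In particular $\hbar\langle N\rangle_\Psi=O(1)$. For the unit vector $f=wc/\sigma$ we also get $\|A(wf)\Psi-\sigma\Psi\|=O(\sqrt\tau)$.

\medskip\noindent\textit{A commutator.}
Let $F$ be a fixed real $C^2$ function such that $F$, $F'$ and $F''$ are bounded. Define
$$
I(F):=\langle A(f)^*\Psi|F(\xi)\Psi\rangle-\langle F(\xi)\Psi|A(f)\Psi\rangle\,.
$$
By (\ref{pull}),
$$
I(F)=\int\overline{f(w)}\,\big\langle\big(F(\xi+\delta_w)-F(\xi)\big)\Psi\,\big|\,A(w)\Psi\big\rangle\dd w\,,\qquad\delta_w=te^{-\hbar H_0/2}\big(1-e^{-\hbar w/2}\big)\,.
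$$
In operator norm, $F(\xi+\delta_w)-F(\xi)=\frac12\tau w\,e^{-\hbar H_0/2}F'(\xi)+O(\tau^2w^2)$. Since $w^2f\in\mathcal H$ and $\hbar\langle N\rangle_\Psi=O(1)$, we obtain
$$
I(F)=\tfrac12\tau\,\big\langle e^{-\hbar H_0/2}F'(\xi)\Psi\,\big|\,A(wf)\Psi\big\rangle+O(\tau^2)\,.
$$
Now $e^{-\hbar H_0/2}=\nu-Y$ and $|Y|\le\min(1,|\xi|/t_0)$. Therefore $|e^{-\hbar H_0/2}F'(\xi)-\nu F'(0)|\le K|G(\xi)|$, and we conclude that
\begin{equation}
I(F)=\tfrac12\tau\nu\sigma F'(0)+O(\tau^{3/2})\,.\label{comm}
\end{equation}

\medskip\noindent\textit{The uncertainty relation.}
The function $\beta(z):=\sigma^{-1}\int w|c|^2m(zw)\dd w$ is real and even, and it is an admissible choice of $F$. Put $B:=A(f)-\beta(\xi)$. The Cauchy-Schwarz inequality gives $\|B\Psi\|^2\le T$. The commutation relations and (\ref{comm}), with $\beta'(0)=0$, give
$$
\|B^*\Psi\|^2-\|B\Psi\|^2=\hbar-2\,\mathrm{Re}\,I(\beta)=\hbar+O(\tau^{3/2})\,.
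$$
Thus $\|B\Psi\|^2\le T'$ and $\|B^*\Psi\|^2\le T'+\hbar$, where $T'=T+K\tau^{3/2}$. Because $\beta(\xi)$ and $G(\xi)$ commute,
$$
I(G)=\langle B^*\Psi|G(\xi)\Psi\rangle-\langle G(\xi)\Psi|B\Psi\rangle\,.
$$
Setting $D=T'+W$ and using the Cauchy-Schwarz inequality in $\mathbb R^2$, we find
$$
\sqrt v\,\sigma|I(G)|\le\sqrt W\sqrt{T'+\hbar}+\sqrt{T'}\sqrt W\le\sqrt{D(D+\hbar)}\,.
$$
We have $G'(0)=1$, so (\ref{comm}) and (\ref{quad}) turn this into
$$
D(D+\hbar)\ge\big(1-K\sqrt\tau\big)\,\hbar\zeta\,(\hbar\zeta+\hbar)\,.
$$
Either $D\ge\hbar\zeta$, or $D+\hbar\le\hbar\zeta+\hbar$ and then $D\ge(1-K\sqrt\tau)\hbar\zeta$. In both cases $T+W\ge\hbar\zeta-K\tau^{3/2}$.
\end{proof}

From now on $\tau\in(0,\infty)$ is fixed, $\hbar\to0$ and $\hbar t\to\tau$. Define
$$
m_\hbar(p,w):=\sinc\big(ty(p,w)\big)\,,\qquad m_0(p,w):=\sinc\big(\tfrac12\nu\tau w(p+w/2)\big)\,.
$$
On $L^2(\mathbb R,\dd p)$ we introduce the contractions $(M_wg)(p):=m_0(p,w)g(p+w)$, and we set
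$$
\mathcal G:=\sup_{\|g\|=1}\int|c(w)|^2\,|\langle g,M_wg\rangle|^2\,\dd w\,.
$$

\begin{prop}\label{crit}
We have $e(\tau)=\|C\|^2-\mathcal G$ and $0<\mathcal G<\|C\|^2$. Moreover, $\Eav(t)\to\|C\|^2-\mathcal G$.
\end{prop}

\begin{proof}
Let $u(x)=(2\pi)^{-1/2}\int g(p)e^{ipx}\dd p$. The evolution $u\mapsto u_s$ multiplies $g$ by $e^{is\nu p^2/4}$. Hence
$$
\int|u_s(x)|^2e^{-iwx}\dd x=\int\overline{g(p)}\,g(p+w)\,e^{is\nu w(p+w/2)/2}\,\dd p\,.
$$
Averaging over $s$ shows that $\langle g,M_wg\rangle=\int\varrho_u(x)e^{-iwx}\dd x$. Expanding the norm in (\ref{pekar}) then gives $e(\tau)=\|C\|^2-\mathcal G$.

For a centered Gaussian $u$ the Fourier transform of $\varrho_u$ is positive, so $\mathcal G>0$. On the other hand $|\langle g,M_wg\rangle|^2\le\int|g|^2m_0^2\,\dd p$, so $\mathcal G\le\sup_p\int|c|^2m_0(p,w)^2\dd w$. The last integral is continuous in $p$, vanishes at infinity, and is smaller than $\|C\|^2$ at each point. Therefore $\mathcal G<\|C\|^2$.

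For fixed $w>0$ the function $ty(p,w)$ is increasing in $p$, because $\phi$ is convex. It converges locally uniformly to $\frac12\nu\tau w(p+w/2)$. Since $\sinc$ vanishes at infinity, these two facts imply
\begin{equation}
\sup_{p\in\mathbb R}|m_\hbar(p,w)-m_0(p,w)|\to0\,.\label{unif}
\end{equation}
By (\ref{exact}), the time average of $d_\Psi$ is
\begin{equation}
\bar d_\Psi=\|C\|^2+\hbar\langle N\rangle_\Psi-2\,\mathrm{Re}\int\overline{c(w)}\,\big\langle\Psi\,\big|\,m_\hbar(P,w)A(w)\Psi\big\rangle\dd w\,.\label{dbar}
\end{equation}

\medskip\noindent\textit{Upper bound.}
Take a continuous $g$ with compact support and unit norm, and put $\alpha(w)=c(w)\overline{\langle g,M_wg\rangle}$. As $|\alpha|\le|c|$, the free energy of $\alpha$ is at most $h$. Restrict $\alpha$ to $w\le w_0$, and add the multiple of the indicator function of $(w_0,w_0+1]$ that raises the free energy to exactly $h$. The added piece has squared norm at most $h/w_0$. We obtain regular data $\alpha'$ that tend to $\alpha$ in $\mathcal H$ as $w_0\to\infty$.

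Let $\Psi$ be the normalization of $g(P)\Phi_{\alpha'}$. Taking expectation values in $\Phi_{\alpha'}$, equation (\ref{dbar}) becomes
$$
\bar d_\Psi=\|C\|^2+\int\frac{|\alpha'|^2\big\langle|g(P+w)|^2\big\rangle-2\,\mathrm{Re}\big[\,\overline c\,\alpha'\big\langle\overline{g}(P)\,m_\hbar(P,w)\,g(P+w)\big\rangle\big]}{\big\langle|g(P)|^2\big\rangle}\,\dd w\,.
$$
The data $\alpha'$ have the same free energy as $C$, so proposition \ref{llt} applies to them with the same operator $P$. It shows that the quotients of expectation values are bounded uniformly in $w$. With (\ref{unif}), it also shows that they converge to $1$ and to $\langle g,M_wg\rangle$. By dominated convergence,
$$
\bar d_\Psi\to\|C\|^2+\|\alpha'\|^2-2\,\mathrm{Re}\langle\alpha,\alpha'\rangle=\|C\|^2-\|\alpha\|^2+\|\alpha'-\alpha\|^2\,.
$$
Letting $w_0\to\infty$ and optimizing over the dense set of functions $g$, we get $\limsup\Eav\le\|C\|^2-\mathcal G$.

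\medskip\noindent\textit{Lower bound.}
We need only consider states with $\bar d_\Psi\le\|C\|^2$. Since $N$ is conserved, (\ref{defd}) gives $\hbar\langle N\rangle_\Psi\le4\|C\|^2$ for them. Replacing $m_\hbar$ in (\ref{dbar}) by another function $m'$ therefore changes $\bar d_\Psi$ by at most
\begin{equation}
4\|C\|\Big(\int|c(w)|^2\sup_p|m_\hbar-m'|^2\,\dd w\Big)^{1/2}\,.\label{replace}
\end{equation}

We first turn $P$ into the momentum of an independent particle, in the spirit of the Lee-Low-Pines transformation \cite{LLP}. Fix a Schwartz function $\varphi$ of unit norm whose Fourier transform is supported in $[-1,1]$, and let $\varphi_L(p)=L^{1/2}\varphi(Lp)$. The map
$$
J:\mathcal F_s(\mathcal H)\to L^2(\mathbb R)\otimes\mathcal F_s(\mathcal H)\,,\qquad(J\Psi)(p):=\varphi_L(p-P)\Psi\,,
$$
is an isometry that commutes with $N$. Let $\Pi$ be the projector in $L^2(\mathbb R)$ onto the functions with Fourier transform supported in $[-L,L]$. Then $\Pi J=J$. By (\ref{pull}), $A(w)(J\Psi)(p+w)=\varphi_L(p-P)A(w)\Psi$. Writing $R_w:=\Pi M_w\Pi$, it follows that
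$$
\langle J\Psi|R_wA(w)J\Psi\rangle=\langle\Psi|m_L(P,w)A(w)\Psi\rangle\,,\qquad m_L(p,w):=\int m_0(p+q,w)|\varphi_L(q)|^2\dd q\,.
$$
For each $w$, $m_L\to m_0$ uniformly in $p$ as $L\to\infty$. Given $\varepsilon>0$, we can use this, (\ref{unif}) and (\ref{replace}) to fix $L$ so that, for all small $\hbar$,
\begin{equation}
\bar d_\Psi\ge\|C\|^2+\hbar\langle N\rangle_{J\Psi}-2\,\mathrm{Re}\int\overline{c(w)}\,\langle J\Psi|R_wA(w)J\Psi\rangle\,\dd w-\varepsilon\,.\label{lifted}
\end{equation}

Next we reduce the field to finitely many modes, as in \cite{LT}. The contractions $R_w$ are norm continuous in $w>0$. Indeed, translations are norm continuous on the range of $\Pi$, and $w\mapsto m_0(\cdot,w)$ is continuous in the supremum norm for $w>0$. Choose disjoint intervals $I_1,\dots,I_n$, points $w_j\in I_j$, and the step function $R'_w$ equal to $R_{w_j}$ on $I_j$ and zero elsewhere, in such a way that
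$$
\int|c|^2\|R_w-R'_w\|^2\dd w\le\varepsilon^2\,.
$$
This choice does not depend on $\hbar$. Replacing $R_w$ by $R'_w$ in (\ref{lifted}) costs at most $4\|C\|\varepsilon$.

Let $r_j=\|c\,1_{I_j}\|$, discard the intervals with $r_j=0$, and put $A_j=A(c\,1_{I_j}/r_j)$. These operators belong to orthonormal modes, so $\hbar N\ge\sum_jA_jA_j^*-n\hbar$. Let $|z\rangle$, $z\in\mathbb C^n$, be the coherent states of these modes. Their resolution of the identity gives, as quadratic forms,
$$
\sum_j\Big(A_jA_j^*-r_jR_{w_j}A_j-r_jR_{w_j}^*A_j^*\Big)=\int\frac{\dd^{2n}z}{(\pi\hbar)^n}\,|z\rangle\langle z|\otimes\sum_j\Big(|z_j|^2-r_jz_jR_{w_j}-r_j\overline z_jR_{w_j}^*\Big)\,.
$$
The last sum is an operator on $L^2(\mathbb R)$. Completing the square in $z_j$, its expectation value in any unit vector $g$ is at least
$$
-\sum_jr_j^2|\langle g,R_{w_j}g\rangle|^2=-\int|c|^2|\langle g,R'_wg\rangle|^2\dd w\ge-\mathcal G-2\|C\|\varepsilon\,.
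$$
In the last step we have used $\langle g,R_wg\rangle=\langle\Pi g,M_w\Pi g\rangle$ and $\|\Pi g\|\le1$. Altogether,
$$
\bar d_\Psi\ge\|C\|^2-\mathcal G-n\hbar-(1+6\|C\|)\varepsilon\,.
$$
Letting $\hbar\to0$ and then $\varepsilon\to0$ completes the proof.
\end{proof}

\begin{prop}\label{sublevel}
For all $\hbar>0$, $t>0$ and $p\in\mathbb R$,
$$
\int\sinc^2\big(ty(p,w)\big)\,\dd w\le\frac8{\sqrt{\nu\hbar t}}+\frac{16}{\nu t}\,.
$$
\end{prop}

\begin{proof}
The function $\phi$ in (\ref{defy}) is monotonic on each of the half-lines $u\le0$ and $u\ge0$, and $|\phi'(u)|=|1-e^{-u/2}|\ge|u|/(2+|u|)$. On either half-line, the preimage of an interval of length $2\eta$ is an interval whose length $l$ satisfies
$$
2\eta\ge\int_0^l\frac{u\,\dd u}{2+u}\ge\frac{l^2}{2(2+l)}\,.
$$
Hence $l\le4\eta+\sqrt{8\eta}$. We apply this with $u=\hbar(p+w)$ and $\eta=k\hbar/(\nu t)$, for $k>0$. The set of $w$ where $|ty(p,w)|\le k$ then has measure at most
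$$
\frac{8k}{\nu t}+2\Big(\frac{8k}{\nu\hbar t}\Big)^{1/2}\,.
$$
Finally, $\sinc^2z\le\min(1,z^{-2})=\int_1^\infty2k^{-3}\,1_{\{|z|\le k\}}\,\dd k$. Integrating in $k$ gives the bound $16/(\nu t)+\frac83\sqrt8\,(\nu\hbar t)^{-1/2}$, and $\frac83\sqrt8<8$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ER} A. Einstein and N. Rosen, J. Franklin Inst. \textbf{223}, 43 (1937).

\bibitem{Kuchar} K. Kucha\v r, Phys. Rev. D \textbf{4}, 955 (1971).

\bibitem{AP} A. Ashtekar and M. Pierri, J. Math. Phys. \textbf{37}, 6250 (1996).

\bibitem{AV} A. Ashtekar and M. Varadarajan, Phys. Rev. D \textbf{50}, 4944 (1994).

\bibitem{BMV1} J. F. Barbero G., G. A. Mena Marug\'an, and E. J. S. Villase\~nor, Phys. Rev. D \textbf{67}, 124006 (2003).

\bibitem{BMV2} J. F. Barbero G., G. A. Mena Marug\'an, and E. J. S. Villase\~nor, Phys. Rev. D \textbf{69}, 044017 (2004).

\bibitem{Ashtekar} A. Ashtekar, Phys. Rev. Lett. \textbf{77}, 4864 (1996).

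\bibitem{AM} M. E. Angulo and G. A. Mena Marug\'an, \textit{Large quantum gravity effects: Cylindrical waves in four dimensions}, arXiv:gr-qc/0002056.

\bibitem{ABC} A. Ashtekar, L. Bombelli, and A. Corichi, \textit{Semiclassical states for constrained systems}, arXiv:gr-qc/0504052.

\bibitem{GP} R. Gambini and J. Pullin, \textit{Large quantum gravity effects: backreaction on matter}, arXiv:gr-qc/9703088.

\bibitem{BGV1} J. F. Barbero G., I. Garay, and E. J. S. Villase\~nor, \textit{Classical and quantum behavior of dynamical systems defined by functions of solvable Hamiltonians}, arXiv:0710.1559.

\bibitem{BGV2} J. F. Barbero G., I. Garay, and E. J. S. Villase\~nor, \textit{Quantum Einstein-Rosen waves: Coherent states and $n$-point functions}, arXiv:0808.2561.

\bibitem{Hepp} K. Hepp, Commun. Math. Phys. \textbf{35}, 265 (1974).

\bibitem{AMZ} Z. Ammari, J. Malartre, and M. Zerzeri, \textit{Higher-order approximation of coherent state dynamics in self-interacting quantum field theories}, arXiv:2603.06026.

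\bibitem{ASF} R. M. Angelo, L. Sanz, and K. Furuya, \textit{Ordered quantization and the Ehrenfest time scale}, arXiv:quant-ph/0302020.

\bibitem{ZW} Y. Zhao and B. Wu, \textit{Quantum-classical correspondence in integrable systems}, arXiv:1801.06389.

\bibitem{Trushechkin} A. S. Trushechkin, \textit{Semiclassical evolution of quantum wave packets on the torus beyond the Ehrenfest time in terms of Husimi distributions}, arXiv:1607.07572.

\bibitem{SW} H. Salecker and E. P. Wigner, Phys. Rev. \textbf{109}, 571 (1958).

\bibitem{KY} M. Kitagawa and Y. Yamamoto, Phys. Rev. A \textbf{34}, 3974 (1986).

\bibitem{Jo} G.-B. Jo \textit{et al.}, Phys. Rev. Lett. \textbf{98}, 030407 (2007).

\bibitem{LT} E. H. Lieb and L. E. Thomas, Commun. Math. Phys. \textbf{183}, 511 (1997).

\bibitem{CFO} M. Correggi, M. Falconi, and M. Olivieri, \textit{Ground state properties in the quasi-classical regime}, arXiv:2007.09442.

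\bibitem{RS} I. Rodnianski and B. Schlein, Commun. Math. Phys. \textbf{291}, 31 (2009).

\bibitem{Feller} W. Feller, \textit{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. (Wiley, New York, 1971).

\bibitem{LLP} T. D. Lee, F. E. Low, and D. Pines, Phys. Rev. \textbf{90}, 297 (1953).

\end{thebibliography}

\end{document}
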